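\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introA}{Theorem~\ref{thm:main}}
\newtheorem*{introB}{Corollary~\ref{cor:main}}
\newtheorem*{introC}{Theorem~\ref{thm:char}}
\newtheorem*{introD}{Theorem~\ref{thm:sphere}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\PD}{PD}

\title[Non-injective satellite operators]{Satellite operators that are not injective on topologically slice knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A knot in a solid torus induces a function on the smooth knot concordance group, called a satellite operator. By work of Cochran, Davis and Ray, an operator with winding number $w\neq 0$ is injective on $\Z[\frac1w]$--concordance classes. We show that it need not be injective on concordance classes, even among topologically slice knots. Examples exist for every non-zero even $w$. Adapting Cochran and Ray's description of shake slice knots, we characterize the pairs of knots identified by some operator of winding number $w$ in terms of embedded spheres in knot traces. We then construct such spheres for an infinite family of amphichiral knots, and use correction terms to find members of the family that are topologically but not smoothly slice.
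\end{abstract}

\maketitle

%==================================================
\section{Introduction}\label{sec:intro}

The satellite construction is the main source of examples in knot concordance, and a basic question is how much it forgets. A \emph{pattern} $P$ is an oriented knot in $S^1\times D^2$. Its class in $H_1(S^1\times D^2)\cong\Z$ is its \emph{winding number}. We write $P(K)$ for the untwisted satellite of a knot $K$, and $\widetilde P$ for $P(U)$, where $U$ is the unknot. The assignment $K\mapsto P(K)$ induces a \emph{satellite operator} $P\colon\C\to\C$ on the smooth concordance group. If $\widetilde P$ is slice, this operator preserves the subgroup $\T$ of topologically slice knots. This paper answers the following question in the negative: must an operator with non-zero winding number be injective on $\C$, or at least on $\T$?

We first recall the earlier work. Operators with winding number zero can fail to be injective for simple reasons \cite{CH18,Mil23}. For winding number $w\ne0$, Cochran, Davis and Ray \cite{CDR14} proved injectivity after concordance is weakened to concordance in a $\Z[\frac1w]$--homology $S^3\times[0,1]$. For patterns of strong winding number $\pm1$ they proved injectivity on topological concordance classes, and on $\C$ assuming the smooth $4$--dimensional Poincar\'e Conjecture. A counterexample must therefore involve knots that are rationally slice but not slice. Strongly negative amphichiral knots, such as the figure-eight knot, are rationally slice \cite{Kaw09,Lev23}, and their cables were the natural candidates. However, the $(2,1)$--cable of the figure-eight knot is not slice \cite{DKMPS24}, nor is its $(2n,1)$--cable for any $n\geq1$ \cite{KPT24}. We know of no non-injective operator with non-zero winding number in the literature.

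Our main result determines, for an infinite family of knots in $\T$, exactly which winding numbers allow a failure of injectivity.

\begin{introA}
There is an infinite family of topologically slice knots, forming a basis for a subgroup $(\Z/2)^\infty$ of $\C$, with the following property. For $K$ in the family and $w\neq0$, there exists a winding number $w$ pattern $P$ with $P(K)$ concordant to $P(U)$ if and only if $w$ is even. In that case $P$ can be chosen to have geometric winding number $|w|$, with $\widetilde P$ ribbon.
\end{introA}

\begin{introB}
For every non-zero even $w$ there is a winding number $w$ pattern $P$, with $\widetilde P$ ribbon, such that $P\colon\T\to\T$ is not injective.
\end{introB}

Our starting point is the work of Cochran and Ray \cite{CR16} on shake slice knots. Let $W_K$ be the $4$--manifold obtained by attaching a $0$--framed $2$--handle to $B^4$ along $K$. They showed that a generator of $H_2(W_K)\cong\Z$ is represented by an embedded sphere exactly when $P(K)$ is slice for some winding number one pattern with $\widetilde P$ ribbon \cite[Corollary~3.9]{CR16}. Their key idea is that a cross-section of the sphere becomes a satellite once a cancelling pair $-K\#K$ is inserted. The same idea applies to the other homology classes.

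\begin{introC}
Let $K$ and $J$ be knots and let $w\neq0$. There exists a winding number $w$ pattern $P$ with $P(K)$ concordant to $P(J)$ if and only if $w$ times a generator of $H_2(W_{K\#-J})$ is represented by a smoothly embedded sphere.
\end{introC}

The main step is then to find spheres. In Definition~\ref{def:KT} we glue a $2$--string tangle $T$ to its mirror image by a half turn, obtaining a strongly negative amphichiral knot $K_T$. The tangle is subject only to a condition on its endpoints, which we call admissibility.

\begin{introD}
For every admissible tangle $T$ and every non-zero even $w$, the class $w$ times a generator of $H_2(W_{K_T})$ is represented by a smoothly embedded sphere meeting the cocore of the $2$--handle transversely in $|w|$ points.
\end{introD}

For $w=2$ the sphere is the diagonal of $S^2\times S^2$ tubed to the antidiagonal. We use Gabai's light bulb theorem \cite{Gab20} to show that it lies in a copy of $W_{K_T}$. Every amphichiral $2$--bridge knot has the form $K_T$, so injectivity also fails on the topological concordance group (Corollary~\ref{cor:twobridge}).

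To get topologically slice examples we follow a strategy of Hedden, Kim and Livingston \cite{HKL16}, who found the first torsion in $\T$: tie a Whitehead double and its mirror image into an amphichiral slice knot, and study the correction terms of the double branched cover. We need knots of the form $K_T$, so our examples and our computation differ from theirs.

Our patterns depend on $K$, and we make no claim about cables. The case of odd $w$ remains open. By \cite{CDR14}, a counterexample there would give a non-slice knot that is slice in a $\Z/2$--homology ball.

\subsection*{Outline}
Section~\ref{sec:background} fixes conventions and records two results from the literature. We prove Theorem~\ref{thm:char} in Section~\ref{sec:char} and Theorem~\ref{thm:sphere} in Section~\ref{sec:spheres}. Section~\ref{sec:examples} constructs the examples and proves Theorem~\ref{thm:main}, using an estimate of correction terms that is established in Section~\ref{sec:obstructions}.

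%==================================================
\section{Background and preliminaries}\label{sec:background}

Everything is smooth unless stated otherwise, and corners are smoothed without comment. We write $K^r$ for the reverse of $K$, and $-K$ for the reverse of its mirror image.

A pattern can be specified by the knot $\widetilde P\subseteq S^3$ together with an unknotted curve $\eta$ in its complement. Then $P(J)$ is obtained by tying the strands passing through a spanning disk for $\eta$ into $0$--framed parallels of $J$. Equivalently, we replace a neighborhood of $\eta$ by the exterior of $J$, interchanging meridian and longitude. If $J$ and $J'$ are concordant, smoothly or topologically, then so are $P(J)$ and $P(J')$. Tying a fixed knot $K$ into the strands of $P$ gives a new pattern, which acts by $J\mapsto P(K\#J)$.

\begin{defn}
The \textbf{$(a,b)$--parallel} of $K$ consists of $a+b$ parallel $0$--framed copies of $K$, of which $a$ have the orientation of $K$ and $b$ have the opposite orientation. A \textbf{fusion} of an oriented link is a knot obtained from it by oriented band moves, each of which lowers the number of components.
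\end{defn}

A parallel of a ribbon knot is a ribbon link, and a fusion of a ribbon link is a ribbon knot. We will use the following two theorems.

\begin{thm}[{\cite[Theorem~5.1(a)]{CDR14}}]\label{thm:CDR}
If $P$ has winding number $w\ne0$ and $P(K)$ is concordant to $P(J)$, then $K$ and $J$ are concordant in a $\Z[\frac1w]$--homology $S^3\times[0,1]$.
\end{thm}

\begin{thm}[{\cite[Theorem~1.5]{Gab20}}]\label{thm:gabai}
A properly embedded disk in $D^2\times S^2$ whose boundary is isotopic in $S^1\times S^2$ to $S^1\times\{\mathrm{pt}\}$ is properly isotopic to $D^2\times\{\mathrm{pt}\}$.
\end{thm}

By the classical light bulb trick, the hypothesis of Theorem~\ref{thm:gabai} holds whenever the boundary meets $\{\mathrm{pt}\}\times S^2$ transversely in one point.

%==================================================
\section{Characterizing knots with concordant satellites}\label{sec:char}

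This section extends the characterization of $0$--shake slice knots in \cite{CR16} to all non-zero winding numbers.

\begin{prop}\label{prop:tosphere}
If $P$ has winding number $w$ and $P(K)$ is concordant to $P(J)$, then $w$ times a generator of $H_2(W_{K\#-J})$ is represented by an embedded sphere.
\end{prop}

\begin{proof}
Tie $J$ into the strands of $P$ and add a local copy of $-P(J)$. This gives a winding number $w$ pattern $R$ with $R(K')=P(J\#K')\#-P(J)$ for all $K'$. Both $R(U)$ and $R(K\#-J)$ are slice.

Place $R$ in the attaching region of the $2$--handle of $W_{K\#-J}$. In the boundary of the $0$--handle this curve is $R(K\#-J)$. In the boundary of the $2$--handle it is $R(U)$, up to mirror image. So it bounds a disk in each handle. The union of the two disks is a sphere whose algebraic intersection with the cocore is $\pm w$.
\end{proof}

The proof of the converse follows \cite[Proposition~3.5]{CR16}.

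\begin{prop}\label{prop:topattern}
Suppose an embedded sphere represents $w\neq0$ times a generator of $H_2(W_K)$ and meets the cocore transversely in $n$ points. Then there is a winding number $w$ pattern $P$, meeting a meridional disk in $n$ points, such that $\widetilde P$ is ribbon and $P(K)$ is slice.
\end{prop}

\begin{proof}
We may assume that the sphere meets the $2$--handle in $n$ parallel copies of the core. Deleting these leaves a connected planar surface $F\subseteq B^4$. With a suitable orientation, $\partial F$ is the $(a,b)$--parallel $L$ of $K$, where $a+b=n$ and $a-b=w$.

Put $F$ in normal form with respect to the radial function. Moving inwards from $S^3$, we first see the birth of an unlink $O$ split from $L$, then band moves along disjoint bands attached to $L\sqcup O$, and then deaths. Form a graph whose vertices are the components of $L\sqcup O$ and whose edges are the bands. It is connected because $F$ is. Perform the band moves of a spanning tree first. The resulting cross-section $R$ is a fusion of $L\sqcup O$. The remainder of $F$ is a connected planar surface with boundary $R$, so $R$ is slice.

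The components of $L$ are parallel circles on a $0$--framed annulus with core $K$. After an isotopy that fixes $L$ and drags the bands along, $O$ lies in a ball missing this annulus. Choose an arc across the annulus that meets each component of $L$ once. By general position, after making the bands thin, it misses the bands. Thicken the arc to a narrow disk transverse to the annulus, and let $\eta$ be the boundary of this disk, oriented as a meridian of $K$.

The pair $(R,\eta)$ is a winding number $w$ pattern $Q$ meeting a meridional disk in $n$ points. For any knot $J$, the satellite $Q(J)$ is a fusion of the split union of $O$ and the $(a,b)$--parallel of $K\#J$. Let $P$ be obtained by tying $-K$ into the strands of $Q$. Then $\widetilde P=Q(-K)$ is a fusion of a ribbon link, since $K\#-K$ is ribbon. Moreover, $P(K)=Q(-K\#K)$ is concordant to $Q(U)=R$, which is slice.
\end{proof}

\begin{thm}\label{thm:char}
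Let $K$ and $J$ be knots and let $w\neq0$. There exists a winding number $w$ pattern $P$ with $P(K)$ concordant to $P(J)$ if and only if $w$ times a generator of $H_2(W_{K\#-J})$ is represented by a smoothly embedded sphere.
\end{thm}

\begin{proof}
One direction is Proposition~\ref{prop:tosphere}. For the other, Proposition~\ref{prop:topattern} gives a winding number $w$ pattern $P'$ with $P'(U)$ and $P'(K\#-J)$ slice. Tie $-J$ into its strands to get $P$. Then $P(K)$ and $P(J)$ are both slice.
\end{proof}

%==================================================
\section{Spheres in the traces of amphichiral knots}\label{sec:spheres}

Regard $D^2$ as the unit disk in $\mathbb C$. Let $B=D^2\times[-1,1]$, and let $\rho(z,h)=(-z,h)$ be the half turn about its axis. Let
\[
E=\{(0,1),\ (0,-1),\ (1,0),\ (-1,0)\}\subseteq\partial B .
\]
We call the first two points the \emph{poles}. The map $\rho$ fixes the poles and exchanges the other two points.

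\begin{defn}\label{def:KT}
A tangle $T\subseteq B$ is \textbf{admissible} if it consists of two arcs with endpoints $E$, neither of which joins the poles. Glue two oppositely oriented copies of $B$ along their boundaries by $\rho$. The two copies of $T$ form a knot $K_T\subseteq S^3$.
\end{defn}

Admissibility ensures that $K_T$ is connected. Exchanging the two copies of $B$ is an orientation-reversing involution of $S^3$ which preserves $K_T$ and fixes only the poles. It therefore reverses the orientation of $K_T$. Hence $K_T=-K_T$, and $K_T$ has order at most two in $\C$.

The aim of this section is the following theorem, whose proof comes after two lemmas.

\begin{thm}\label{thm:sphere}
For every admissible tangle $T$ and every non-zero even $w$, the class $w$ times a generator of $H_2(W_{K_T})$ is represented by a smoothly embedded sphere meeting the cocore of the $2$--handle transversely in $|w|$ points.
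\end{thm}

Give the unit sphere $S^2\subseteq\mathbb R^3$ a stereographic coordinate $z$, and let $x_0$ and $x_\infty$ be the points $z=0$ and $z=\infty$. In $M=S^2\times S^2$ consider the spheres
\[
G=\{x_\infty\}\times S^2,\qquad \Delta_+=\{(x,x)\},\qquad \Delta_-=\{(x,-x)\}.
\]
The spheres $\Delta_\pm$ are disjoint, and each meets $G$ transversely once. Put $\alpha=[S^2\times\{\mathrm{pt}\}]$ and $\beta=[G]$, so that $[\Delta_\pm]=\alpha\pm\beta$.

\begin{lem}\label{lem:disk}
There exist a $4$--ball $C\subseteq M$, disjoint from $G\cup\Delta_+\cup\Delta_-$, and a properly embedded disk $\Phi\subseteq M-\Int C$ with $(\partial C,\partial\Phi)\cong(S^3,K_T)$, such that $\Phi$ meets each of $G$, $\Delta_+$ and $\Delta_-$ transversely in one point.
\end{lem}

\begin{proof}
Consider
\[
\Omega=\{(x,y)\in M : |z(x)|\le1,\ |\langle x,y\rangle|\le\tfrac12\},
\]
which misses the three spheres. For $(x,y)\in\Omega$ write
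\[
y=\tfrac h2\,x+\sqrt{1-\tfrac{h^2}4}\;v,
\]
where $h\in[-1,1]$ and $v$ is a unit tangent vector at $x$. Let $u\in S^1$ be the direction of $v$ in the coordinate $z$. The coordinates $(u,z,h)$ identify $\Omega$ with $S^1\times B$.

Let $\xi$ be the unit vector field on $\{|z|\geq1\}$ pointing in the direction $z^2$. It is smooth at $x_\infty$, since in the coordinate $1/z$ it has the constant direction $-1$. Define three disks
\[
\delta_\pm=\{(x_0,y):\pm\langle x_0,y\rangle\geq\tfrac12\},\qquad
\delta_0=\{(x,\xi(x)):|z(x)|\geq1\}.
\]
They are pairwise disjoint. The disk $\delta_\pm$ meets $\Delta_\pm$ transversely once, the disk $\delta_0$ meets $G$ transversely once, and there are no other intersections between the disks and the spheres. The disks meet $\Omega$ exactly in their boundaries,
\[
\partial\delta_\pm=S^1\times\{(0,\pm1)\},\qquad
\partial\delta_0=\{(z^2,z,0):|z|=1\}.
\]

Define $\Psi\colon[0,\pi]\times B\to\Omega$ by $\Psi(\theta,z,h)=(e^{2i\theta},e^{i\theta}z,h)$. Since $\Psi(\pi,b)=\Psi(0,\rho(b))$, this presents $\Omega$ as the mapping torus of $\rho$. The union of the three boundary circles is $\Psi([0,\pi]\times E)$. Set
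\[
C=\Psi\big([0,\tfrac\pi2]\times B\big),\qquad
\Phi=\delta_+\cup\delta_-\cup\delta_0\cup\Psi\big([\tfrac\pi2,\pi]\times T\big).
\]
Then $\Phi$ is an embedded surface made of three disks and two bands, and
\[
\Phi\cap C=\partial\Phi=\Psi\Big(\big(\{0\}\times\rho(T)\big)\cup\big([0,\tfrac\pi2]\times E\big)\cup\big(\{\tfrac\pi2\}\times T\big)\Big).
\]
This is the knot $K_T$ in $\partial C$. The surface $\Phi$ has no closed components, has connected boundary, and has Euler characteristic $3-2=1$. So it is a disk. The bands lie in $\Omega$, so they add no intersections with the three spheres.
\end{proof}

Cap off $\Phi$ with a Seifert surface in $C$, and let $a\alpha+b\beta$ be the resulting class. Its intersection numbers with $G$, $\Delta_+$ and $\Delta_-$ are $a$, $b+a$ and $b-a$. Each equals $\pm1$, so $b=0$ and the class is $\pm\alpha$. In particular it has square zero. Therefore the union $X$ of $C$ and a thin tubular neighborhood of $\Phi$ is a copy of $W_{K_T}$, in which $G\cap X$ is the cocore. Mirror images play no role here, since $K_T$ is amphichiral.

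\begin{lem}\label{lem:complement}
There is a diffeomorphism from $M-\Int X$ to $W_{K_T}$ that carries $G-\Int X$ to the cocore.
\end{lem}

\begin{proof}
Let $Z$ be the union of $X$ and a tubular neighborhood of the disk $G-\Int X$. Then $Z$ consists of a $0$--handle, a $0$--framed $2$--handle $h_K$ along $K_T$, and a $2$--handle $h_\mu$ along a meridian of $K_T$ with framing $G\cdot G=0$. The double of $X$ has the same handles together with a $4$--handle \cite[Example~4.6.3]{GS99}. In the double, $h_\mu$ and the $4$--handle make up the second copy of $X$, turned upside down, and the core of $h_\mu$ is the cocore of that copy. Every diffeomorphism of $S^3$ extends over $B^4$ \cite{Cer68}, so it suffices to show that $M-\Int Z$ is a ball.

The cocore of $h_K$ is isotopic in $X$ to a meridional disk of $K_T$ pushed into the $0$--handle. Hence the union of the $0$--handle and $h_\mu$ is isotopic in $M$ to a tubular neighborhood of $G$, and its exterior is $D^2\times S^2$. The core of $h_K$ is a properly embedded disk in this exterior. Its boundary meets $\{\mathrm{pt}\}\times S^2$ once, because that sphere is the union of a meridional disk of $K_T$ and a parallel of the core of $h_\mu$. By Theorem~\ref{thm:gabai}, the core of $h_K$ is properly isotopic to $D^2\times\{\mathrm{pt}\}$. Its exterior, which is $M-\Int Z$, is therefore $D^2\times D^2$.
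\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Choose an arc in the interior of $\Phi$ from $\Phi\cap\Delta_+$ to $\Phi\cap\Delta_-$ that avoids the point $\Phi\cap G$. As in Norman's trick \cite{Nor69}, remove a small disk from each of $\Delta_\pm$ at the ends of the arc, and join the resulting boundaries by the normal circle bundle of $\Phi$ over the arc. Since $\Delta_+$ and $\Delta_-$ are disjoint, the result is an embedded sphere $S$. It misses $C\cup\Phi$, so it misses $X$ if the neighborhood of $\Phi$ is thin enough. It meets $G$ transversely in the two points $(x_\infty,\pm x_\infty)$.

Up to sign, $[S]$ is $[\Delta_+]+[\Delta_-]=2\alpha$ or $[\Delta_+]-[\Delta_-]=2\beta$. Since $S$ misses $X$, we have $[S]\cdot\alpha=0$. Thus $[S]=\pm2\alpha$, and the two points of $S\cap G$ have the same sign. By Lemma~\ref{lem:complement}, this proves the theorem for $w=\pm2$.

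The normal bundle of $S$ is trivial. For general $w$, take $|w|/2$ disjoint parallel copies of $S$, and tube consecutive copies together, respecting orientations, along arcs that miss the cocore.
\end{proof}

Proposition~\ref{prop:topattern} now gives the following.

\begin{cor}\label{cor:killed}
For every admissible tangle $T$ and every non-zero even $w$, there is a pattern $P$ with winding number $w$ and geometric winding number $|w|$ such that $\widetilde P$ is ribbon and $P(K_T)$ is slice.
\end{cor}

%==================================================
\section{Non-slice knots with slice satellites}\label{sec:examples}

We now choose the tangle $T$. Our goal is the following theorem, which is proved at the end of the section.

\begin{thm}\label{thm:main}
There is an infinite family of topologically slice knots, forming a basis for a subgroup $(\Z/2)^\infty$ of $\C$, with the following property. For $K$ in the family and $w\neq0$, there exists a winding number $w$ pattern $P$ with $P(K)$ concordant to $P(U)$ if and only if $w$ is even. In that case $P$ can be chosen to have geometric winding number $|w|$, with $\widetilde P$ ribbon.
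\end{thm}

We begin with rational tangles. Let $\mathbb T=\mathbb C/\Z[i]$. Its quotient by $\pm1$ is a sphere with four branch points. Multiplication by $i$ induces an orientation-preserving involution of this sphere, which fixes the images of $0$ and $\frac{1+i}2$ and exchanges the other two branch points. We identify the quotient with $\partial B$ so that the branch points are $E$ and the involution is $\rho$.

Let $p$ and $q$ be coprime positive integers of opposite parity. The lines of direction $p+qi$ through the points of $\frac12\Z[i]$ project to two arcs in $\partial B$. Push their interiors into $B$ to get a rational tangle $T(p,q)$. The arc starting at the image of $0$ ends at the image of $\frac{p+qi}2$, which is not a pole. So $T(p,q)$ is admissible, and $K(p,q):=K_{T(p,q)}$ is a $2$--bridge knot.

The double branched cover of $K(p,q)$ is the union along $\mathbb T$ of two solid tori, with meridians $p+qi$ and $i(p+qi)=-q+pi$. Put
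\begin{equation}\label{eq:lens}
n=p^2+q^2,\qquad sq\equiv p\pmod n .
\end{equation}
The two meridians have intersection number $\pm n$, and the second is congruent to $s$ times the first modulo $n$. Thus the cover is $\pm L(n,s)$, and $K(p,q)$ is the $2$--bridge knot with fraction $n/s$. For instance, $K(2,1)$ is the figure-eight knot.

\begin{cor}\label{cor:twobridge}
The conclusion of Corollary~\ref{cor:killed} holds for every amphichiral $2$--bridge knot. In particular, for every non-zero even $w$, some winding number $w$ operator is not injective on the topological concordance group.
\end{cor}

\begin{proof}
By Schubert's classification, the $2$--bridge knot with fraction $n/s$ is amphichiral exactly when $s^2\equiv-1\pmod n$. It is classical that every such $s$ arises as in \eqref{eq:lens} from a representation of $n$ as a sum of two coprime squares. These have opposite parity because $n$ is odd. If the determinant $n$ is not a square, the knot is not topologically slice, by the Fox--Milnor condition.
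\end{proof}

We will need a surgery description of the cover. Let $H_1\cup H_2$ be the positive Hopf link, with meridians $\mu_1,\mu_2$ and longitudes $\lambda_1,\lambda_2$. Identify its exterior with $\mathbb T\times[0,1]$ so that $\mu_1=\lambda_2=1$ and $\lambda_1=\mu_2=i$ in $H_1(\mathbb T)=\Z[i]$. The meridians of the two solid tori become $p\mu_1+q\lambda_1$ and $p\mu_2-q\lambda_2$. So the cover is surgery on $H_1\cup H_2$ with coefficients $p/q$ and $-p/q$. We give the first copy of $B$ the orientation coming from this description.

From now on $k\geq5$ is an odd integer, and
\begin{equation}\label{eq:pqm}
p=2k^2+2k,\qquad q=2k+1,\qquad m=m_k=p+1 .
\end{equation}
Then $q^2=2m-1$ and $p^2+q^2=m^2$. Let $D$ be the untwisted positive Whitehead double of the right-handed trefoil. It has genus one, it is topologically slice \cite{FQ90}, and $\tau(D)=1$ \cite{Hed07}. Put $J=D\#D^r$.

\begin{defn}
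Take a sphere in $\Int B$ close and parallel to $\partial B$, meeting $T(p,q)$ in four points. Let $\eta$ be a simple closed curve on this sphere that is covered by two closed curves of direction $1$ in $\mathbb T$. It bounds a disk in the sphere meeting $T(p,q)$ twice. Tie these two strands into $D$. The result is an admissible tangle $T_k$, and we set $K_k=K_{T_k}$.
\end{defn}

\begin{lem}\label{lem:cover}
The knot $K_k$ is topologically slice. Its double branched cover $\Sigma_k$ is obtained by tying $J$ into $H_1$ and the mirror image of $J$ into $H_2$, and performing surgery with coefficients $p/q$ and $-p/q$. In particular, $H_1(\Sigma_k)\cong\Z/m^2$.
\end{lem}

\begin{proof}
We have $q\cdot q(m+1)=(2m-1)(m+1)\equiv p\pmod{m^2}$. By \eqref{eq:lens}, $K(p,q)$ has fraction $m^2/\big(q(m+1)\big)$. A $2$--bridge knot with fraction $m^2/\big(d(m+1)\big)>1$, where $d>1$ divides $2m-1$, is ribbon \cite[Definition~1.1 and Theorem~1.2]{Lis07}. So $K(p,q)$ is ribbon.

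Let $\eta'$ be the copy of $\eta$ in the second ball. The curves $\eta$ and $\eta'$ bound disjoint disks. The knot $K_k$ is obtained from $K(p,q)$ by tying in $D$ along $\eta$ and the mirror image of $D$ along $\eta'$. Neither operation changes the topological concordance class, so $K_k$ is topologically slice.

In the double branched cover of $K(p,q)$, the curve $\eta$ lifts to two oppositely oriented meridians of $H_1$. Its $0$--framing is the framing given by the sphere. This lifts to the framing given by the torus, which is the $0$--framing of the meridians. Replacing a neighborhood of each lift by the exterior of $D$ therefore ties $D\#D^r$ into $H_1$ and leaves the surgery coefficient unchanged. The curve $\eta'$ lifts to curves of direction $i$, which are meridians of $H_2$, and the same argument applies. Tying in local knots does not change the first homology of the surgered manifold.
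\end{proof}

Let $d(Y,\s)$ denote the Heegaard Floer correction term \cite{OS03}. We prove the next statement in Section~\ref{sec:obstructions}.

\begin{prop}\label{prop:d}
There is a spin$^c$ structure $\s$ on $\Sigma_k$ with $m\,c_1(\s)=0$ and $d(\Sigma_k,\s)<0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $k_1=5$ and $k_{l+1}=m_{k_1}\cdots m_{k_l}$. These integers are odd. Since $m_k\equiv1\pmod k$, the numbers $m_{k_l}$ are pairwise coprime. Our family is $\{K_{k_l}\}_{l\geq1}$. Its members are topologically slice and have order at most two in $\C$.

We claim that no non-empty connected sum of distinct members is slice in a $\Z/2$--homology ball. Suppose one is. Then its double branched cover $\Sigma$ bounds a rational homology ball \cite{CG86}. The group $H^2(\Sigma)$ is cyclic of odd order $\ell^2$, where $\ell$ is the product of the relevant numbers $m_{k_l}$. The classes in $H^2(\Sigma)$ that extend over the ball form the subgroup of order $\ell$. Since $c_1$ is a bijection from spin$^c$ structures to $H^2(\Sigma)$, the spin$^c$ structures that extend are exactly those with $\ell\,c_1=0$. Their correction terms vanish \cite{OS03}.

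Now take the structure of Proposition~\ref{prop:d} on one summand of $\Sigma$, and the spin structure on the others. It satisfies $\ell\,c_1=0$. Each $\Sigma_k$ has a unique spin structure and an orientation-reversing diffeomorphism, so the correction term of that spin structure is zero. By additivity, the correction term of the chosen structure on $\Sigma$ is negative. This contradiction proves the claim. In particular, the family is a basis for a subgroup $(\Z/2)^\infty$ of $\C$.

Let $K$ belong to the family. If $w$ is even, Corollary~\ref{cor:killed} provides the required pattern. If $w$ is odd and $P(K)$ is concordant to $P(U)$, then by Theorem~\ref{thm:CDR} the knot $K$ is slice in a $\Z[\frac1w]$--homology ball. This is a $\Z/2$--homology ball, contradicting the claim.
\end{proof}

\begin{cor}\label{cor:main}
For every non-zero even $w$ there is a winding number $w$ pattern $P$, with $\widetilde P$ ribbon, such that $P\colon\T\to\T$ is not injective.
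\end{cor}

%==================================================
\section{Obstructions to sliceness}\label{sec:obstructions}

It remains to prove Proposition~\ref{prop:d}. We first collect the facts about correction terms that we need.

Correction terms are additive under connected sum, are invariant under conjugation, and change sign when the orientation is reversed. If $(W,\ft)$ is a negative definite spin$^c$ cobordism with $b_1(W)=0$ from $Y_0$ to $Y_1$, both rational homology spheres, then by \cite[Section~9]{OS03}
\begin{equation}\label{eq:definite}
d(Y_1,\ft)-d(Y_0,\ft)\geq\tfrac14\big(c_1(\ft)^2+b_2(W)\big).
\end{equation}

Let $r$ and $q$ be coprime positive integers. The spin$^c$ structures on $S^3_{r/q}(J)$ have a standard affine labelling $\s_j$, $j\in\Z/r$ \cite[Section~7]{OS11}. In this labelling, adding the Poincar\'e dual of the meridian $\mu$ changes $j$ by $\pm q$, and conjugation is $j\mapsto q-1-j$. Thus there is a generator $g$ of $H^2(S^3_{r/q}(J))$ such that
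\begin{equation}\label{eq:labels}
\PD[\mu]=\pm qg,\qquad c_1(\s_j)=(2j+1-q)g .
\end{equation}
By Ni and Wu \cite[Proposition~1.6]{NW15}, for $0\le j<r$,
\begin{equation}\label{eq:NW}
d(S^3_{r/q}(J),\s_j)=d(r,q,j)-2\max\big\{V_{\lfloor j/q\rfloor},\,V_{\lfloor (r+q-1-j)/q\rfloor}\big\}.
\end{equation}
Here $d(r,q,j)$ is the value for the unknot. By \cite[Proposition~4.8]{OS03} it is determined by $d(1,0,0)=0$ and
\begin{equation}\label{eq:rec}
d(r,q,j)=\frac{(2j+1-r-q)^2}{4rq}-\frac14-d(q,\ r\bmod q,\ j\bmod q).
\end{equation}
The integers $V_0\geq V_1\geq\cdots\geq0$ depend only on $J$. We have $V_l=0$ when $l$ is at least the genus of $J$, and $V_0>0$ when $\tau(J)>0$ \cite{HW16}. For our knot $J=D\#D^r$ this gives
\begin{equation}\label{eq:V}
V_0>0,\qquad V_l=0\ \text{ for } l\geq2 .
\end{equation}

With $k,p,q,m$ as in \eqref{eq:pqm}, put
\begin{gather*}
r_+=p+q=2k^2+4k+1,\qquad r_-=p-q=2k^2-1,\qquad N=r_+r_-,\\
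j_+=\tfrac{k-1}2,\qquad j_-=k^2+\tfrac{k-1}2=\tfrac{k-1}2\,q+k .
\end{gather*}
The integers $r_+$, $r_-$, $q$ and $m$ are odd and pairwise coprime.

\begin{lem}\label{lem:compute}
We have
\[
d(S^3_{r_+/q}(J),\s_{j_+})-d(S^3_{r_-/q}(J),\s_{j_-})=\frac14\Big(1-\frac1N\Big)-2V_0 .
\]
\end{lem}

\begin{proof}
Since $p=kq+k$, we have $r_\pm\equiv k\pmod q$. Also $q\equiv1\pmod k$. Working upwards through \eqref{eq:rec},
\begin{align*}
d(k,1,j_+)&=\frac1{4k}-\frac14, & d(k,1,0)&=\frac{k-1}4,\\
d(q,k,j_+)&=\frac12, & d(q,k,k)&=\frac k{4q}-\frac k4 .
\end{align*}
Next, $2j_++1-r_+-q=-(k+2)q$ and $2j_-+1-r_--q=-k$. Using $(k+2)q=r_++k+1$ and $r_--k=(k-1)q$, we find
\begin{align*}
d(r_+,q,j_+)&=\frac{(k+2)^2q}{4r_+}-\frac34=\frac{k-1}4+\frac{(k+1)(k+2)}{4r_+},\\
d(r_-,q,j_-)&=\frac{k^2}{4r_-q}-\frac k{4q}+\frac{k-1}4=\frac{k-1}4-\frac{k(k-1)}{4r_-}.
\end{align*}
The difference of these is $\frac14(1-\frac1N)$, because
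\[
(k+1)(k+2)\,r_-+k(k-1)\,r_+=4k^4+8k^3-4k-2=N-1 .
\]
For $(r_+,j_+)$ the maximum in \eqref{eq:NW} is $V_0$, since $j_+<q$. For $(r_-,j_-)$ we have $r_-+q-1-j_-=\frac{k-1}2\,q+2k$. So both subscripts in \eqref{eq:NW} equal $\frac{k-1}2\geq2$, and the maximum is zero by \eqref{eq:V}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:d}]
In the surgery description of Lemma~\ref{lem:cover}, blow up a $(+1)$--framed unknot $\gamma$ to unlink $H_1$ from $H_2$. Their coefficients become $r_+/q$ and $-r_-/q$, and $\gamma$ links each of them once. Attaching a $2$--handle along $\gamma$ thus gives a cobordism $W$ from
\[
Y=S^3_{r_+/q}(J)\ \#\ {-S^3_{r_-/q}(J)}
\]
to $\Sigma_k$.

The class $[\gamma]=\pm\mu_1\pm\mu_2$ generates $H_1(Y)\cong\Z/N$. So $H_1(W)=0$, and $H_2(W)\cong\Z$ is generated by a class $A$ formed from $N$ copies of the core and a $2$--chain in $Y$. The rational linking number in $Y$ of $\gamma$ with its framed push-off is
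\[
1-\frac q{r_+}+\frac q{r_-}=\frac{p^2+q^2}{N}=\frac{m^2}N .
\]
Hence $A\cdot A=Nm^2$, and $A$ has intersection number $\pm m^2$ with the core, extended down to $Y$. Let $e$ generate $H^2(W)\cong\Z$. Then $e^2=1/(Nm^2)$, and the extended core is Poincar\'e dual to $\pm m^2e$. In particular,
\[
m^2e|_Y=\pm\PD[\gamma],\qquad m^2e|_{\Sigma_k}=0 .
\]

Since $m$ and $A\cdot A$ are odd, there is a spin$^c$ structure $\ft$ on $W$ with $c_1(\ft)=me$. Then $c_1(\ft)^2=1/N$, and $\s=\ft|_{\Sigma_k}$ satisfies $m\,c_1(\s)=0$.

We next identify $\ft|_Y$. We have $m\,c_1(\ft|_Y)=\pm\PD[\gamma]$. By \eqref{eq:labels}, on the summand with $r=r_+$ or $r=r_-$ the label $j$ of $\ft$ satisfies
\[
m(2j+1-q)\equiv\pm q\pmod r .
\]
Since $2m$ is a unit modulo $r$, this determines $j$ up to conjugation. Modulo $r_+$ we have $m\equiv-2k$ and $2j_++1-q=-(k+1)$, with product $p\equiv-q$. Modulo $r_-$ we have $m\equiv2(k+1)$ and $2j_-+1-q\equiv-k$, with product $-p\equiv-q$. So the labels are $j_+$ and $j_-$, each up to conjugation, and Lemma~\ref{lem:compute} gives
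\[
d(Y,\ft)=\tfrac14\big(1-\tfrac1N\big)-2V_0 .
\]

Finally, $-W$ is a negative definite cobordism from $\Sigma_k$ to $Y$, with $b_2=1$ and $c_1(\ft)^2=-1/N$. By \eqref{eq:definite} and \eqref{eq:V},
\[
d(\Sigma_k,\s)\le d(Y,\ft)-\tfrac14\big(1-\tfrac1N\big)=-2V_0<0 .\qedhere
\]
\end{proof}

\end{document}
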